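\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Skewed covers of the hypercube and Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every cover of $\{-1,1\}^{n}$ by skewed hyperplanes has at least $\frac{n}{2}+1$ members. It rests on an uncertainty principle that follows at once from Parseval's identity: a polynomial of degree less than $n/2$ either vanishes on the whole hypercube or is nonzero at both ends of some edge.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Covering the hypercube}
Let $n\geq 1$, and call a hyperplane $a_{1}x_{1}+\ldots+a_{n}x_{n}+b=0$ \emph{skewed} if none of $a_{1},\ldots,a_{n}$ is zero. How small can a family of skewed hyperplanes be if each vertex of $\{-1,1\}^{n}$ lies on one of them? The level sets of $x_{1}+\ldots+x_{n}$ give such a family of size $n+1$, and Ivanisvili, Klein and Vershynin \cite{IKV} found one of size $2^{m}$ in dimension $n=2^{m}+m-1$.

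From below, the Littlewood--Offord inequality gives a bound of order $n^{1/2}$. Work on slicing the edges of the hypercube raised the exponent to $0.51$ in \cite{YY}, and to $2/3$, up to a logarithmic factor, in \cite{Klein}. The order of magnitude is settled by the main theorem of \cite{IKV}. Independently, Sauermann and Xu \cite{SX1} deduced a linear bound from a lemma of Linial and Radhakrishnan \cite{LR}.

\begin{theorem}[\cite{IKV}]\label{cover}
If $k$ skewed hyperplanes cover $\{-1,1\}^{n}$, then $k\geq \frac{n}{2}+1$.
\end{theorem}

The purpose of this note is a simpler proof. Two vertices are \emph{adjacent} if they differ in exactly one coordinate. We use only one property of a skewed hyperplane: \emph{it never contains two adjacent vertices}. Indeed, reversing the sign of $x_{i}$ changes the left side of its equation by $\pm 2a_{i}\neq 0$. This property is all that the following uncertainty principle needs.

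\begin{theorem}\label{edge}
Let $p$ be a real polynomial with $\deg(p)<\frac{n}{2}$. If $p(x)p(y)=0$ for all adjacent $x,y\in\{-1,1\}^{n}$, then $p\equiv 0$ on $\{-1,1\}^{n}$.
\end{theorem}

Theorem~\ref{cover} follows by the usual product argument, as in \cite{LR,IKV}. Take a cover by skewed hyperplanes $\ell_{1}=0,\ldots,\ell_{k}=0$ with $k$ as small as possible, and put $p=\ell_{1}\cdots\ell_{k-1}$. By minimality, $p$ is nonzero at some vertex. All vertices where $p\neq 0$ lie on the hyperplane $\ell_{k}=0$, so no two of them are adjacent. Theorem~\ref{edge} gives $k-1=\deg(p)\geq n/2$.

\medskip

Theorem~\ref{edge} contains two known results. If the vertices where $p\neq0$ lie on a skewed hyperplane, it is the uncertainty principle of Linial and Radhakrishnan \cite{LR}, in the form stated in \cite{IKV}. If they all have the same parity, it is the lemma of Alon, Bergmann, Coppersmith and Odlyzko \cite[Lemma~2.1]{ABCO}.

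The earlier proofs of Theorem~\ref{cover} take one of two routes. The first shows that the top coefficients of $p$ satisfy a linear system with no nonzero solution. This is done in \cite{LR} through the nonsingularity of set inclusion matrices \cite{Gottlieb}, and in \cite{IKV} by induction on the degree. The second route, also from \cite{LR} and developed in \cite{SX2}, is the shortest we know of. It moves a vertex where $p\neq 0$ to the origin and sorts the coefficients of $\ell_{k}$ by sign. The larger sign class spans a face that meets the hyperplane in that vertex alone, and on this face one applies the Combinatorial Nullstellensatz or the Alon--F\"uredi theorem \cite{AF}. The proof in Section~\ref{s:edge} replaces all of these steps by one inner product. It needs no linear system, no choice of signs or of a face, and no nonvanishing theorem.

The computation itself is classical. It is the Fourier formula for total influence \cite{KKL}, \cite[Chapter~2]{OD}, or equivalently the diagonalization of the adjacency matrix of the hypercube. The vanishing of the adjacency form on an independent set underlies Hoffman's ratio bound (see \cite{Haemers}), and estimating this form on the hypercube in two ways is a method of Friedman and Tillich \cite{FT} and of Navon and Samorodnitsky \cite{NS} in coding theory. Theorem~\ref{edge} may therefore be folklore. Our contribution is the observation that it suffices for the covering problem, which we have not seen elsewhere.

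\subsection{Nondegenerate covers}
Sauermann and Xu \cite{SX2} extended Theorem~\ref{cover} to families in which zero coefficients are allowed. Their result is also a quick consequence of Theorem~\ref{edge}.

\begin{corollary}[\cite{SX2}]\label{nondeg}
Consider $k$ hyperplanes in $\mathbb{R}^{n}$. Suppose that for each $x\in\{-1,1\}^{n}$ and each $i$, one of them passes through $x$ and has a nonzero $i$-th coefficient. Then $k\geq \frac{n}{2}+1$.
\end{corollary}

\section{Proofs}

\subsection{The proof of Theorem~\ref{edge}}\label{s:edge}
Since $x_{j}^{2}=1$ on the hypercube, there we can write
\[
p(x)=\sum_{|S|<n/2}c_{S}\,x^{S},\qquad \text{where } S\subset\{1,\ldots,n\} \text{ and } x^{S}=\prod_{j\in S}x_{j}.
\]
For a uniformly random vertex $x$, the mean $\mathbb{E}\,x^{S}x^{T}$ is $1$ if $S=T$ and $0$ otherwise. Let $x^{\oplus i}$ be $x$ with its $i$-th coordinate negated. This operation negates exactly the monomials $x^{S}$ with $i\in S$. As $x$ and $x^{\oplus i}$ are adjacent,
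\[
0=\mathbb{E}\,p(x)\,p(x^{\oplus i})=\sum_{S\not\ni i}c_{S}^{2}-\sum_{S\ni i}c_{S}^{2}.
\]
Summing over $i=1,\ldots,n$ gives
\[
0=\sum_{|S|<n/2}\bigl(n-2|S|\bigr)\,c_{S}^{2}.
\]
Every weight $n-2|S|$ is positive, so every $c_{S}$ is zero. \qed

\medskip

This completes the proof of Theorem~\ref{cover} as well.

\begin{remark}
The degree condition in Theorem~\ref{edge} is sharp. For even $n$, the product $(x_{1}-x_{2})(x_{3}-x_{4})\cdots(x_{n-1}-x_{n})$ has degree $n/2$ and is nonzero only at vertices with $x_{1}+\ldots+x_{n}=0$. For odd $n$, multiply the example in $n-1$ variables by $1+x_{n}$.
\end{remark}

\subsection{The proof of Corollary~\ref{nondeg}}
Let the hyperplanes be $\ell_{1}=0,\ldots,\ell_{k}=0$, and for a vertex $x$ put $Z(x)=\{j:\ell_{j}(x)=0\}$. By hypothesis $Z(x)$ is nonempty, and $Z(x)\neq Z(y)$ whenever $x$ and $y$ are adjacent. Following \cite{SX2}, pick a vertex $v$ that minimizes $|Z(v)|$, and let $p=\prod_{j\notin Z(v)}\ell_{j}$. Then $p(v)\neq 0$. If $p(x)\neq 0$ at a vertex $x$, then $Z(x)\subset Z(v)$, so $Z(x)=Z(v)$ by minimality. Hence no two such vertices are adjacent, and Theorem~\ref{edge} gives $k-1\geq k-|Z(v)|=\deg(p)\geq n/2$. \qed

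\end{document}
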